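\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\FIN}{\hfill$\bullet$\medskip}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\convw}{\stackrel{w}{\rightarrow}}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemm}[Prop]{Lemma}
\newtheorem{Theo}[Prop]{Theorem}
\newtheorem{Coro}[Prop]{Corollary}
\newtheorem{Nota}[Prop]{Remark}
\newtheorem{Ejem}[Prop]{Example}

\begin{document}

\title{\sc The critical behaviour of random matching with a concave cost.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of optimally matching two samples on the line, when a pair at distance $d$ costs $d^p$ with $0<p<1$, has a phase transition at $p=1/2$. Limit theorems are available on both sides of this value, but the critical case has been left open. We show that the critical cost is asymptotic to $\kappa\sqrt n\log n\int\sqrt f$, where $\kappa>0$ is universal and $f$ is the density of the absolutely continuous part of the common law. For samples from different laws the logarithmic term is carried by a contact set. For every $p\in(0,1)$ we also obtain a two-term expansion of the mean cost and a limit law for its fluctuations. The limit law needs no smoothness. For bounded supports it is Gaussian if and only if the optimal potential is essentially unique. The proofs rest on the fact that the change in cost produced by cutting an interval is a Lipschitz functional for the uniform norm, although the cost itself is not.
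\end{abstract}

\noindent{\it Keywords:} Random assignment, concave cost, critical exponent, contact set, level sets, strong approximation, non-Gaussian limits.

\section{Introduction and main results}

When Darwin asked him to compare the heights of two groups of plants, Galton sorted each group and paired off the plants of equal rank. This pairing also solves an optimization problem: it is the cheapest one whenever the cost of a pair is an increasing convex function of its distance. With economies of scale the cost is concave, and the solution is quite different. It now pays to form many very short pairs at the price of a few long ones, and the optimal matching becomes a hierarchy of nested arcs with no explicit description (see \cite{McCann}).

Given independent i.i.d. samples $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ from the distribution functions (d.f.'s) $F$ and $G$, write $F_n$ and $G_n$ for the sample d.f.'s. For $0<p<1$, let $\mathcal T_p(F,G)$ be the minimum of $E|X-Y|^p$ over all couplings of $F$ and $G$. Our object is the matching cost per pair,
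\begin{equation}\label{Tn}
T_n:=\mathcal T_p(F_n,G_n)=\frac1n\min_{\pi}\sum_{i=1}^n|X_i-Y_{\pi(i)}|^p,
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,n\}$. For $p\ge1$ the analogous quantity is an integral of quantile functions, and its asymptotic theory is extensive (see \cite{BL19} and \cite{survey}).

Work on the concave case has concentrated on $F=G$. For $p<1/2$ the cost is due to pairs of nearby points, and subadditivity shows that $n^pT_n$ converges to a constant for uniform samples \cite{BB}. Caracciolo, D'Achille, Erba and Sportiello \cite{CDES} computed the mean cost of an explicit competitor, the Dyck matching. In the normalization \eqref{Tn} its order is $n^{-p}$, $n^{-1/2}\log n$ or $n^{-1/2}$ according as $p<1/2$, $p=1/2$ or $p>1/2$, and they conjectured that the optimal cost scales in the same way. Upper bounds for general laws can be found in \cite{FG} and \cite{BL20}. The closest work to ours is that of Goldman and Trevisan \cite{GT}, who proved that the normalized cost has a limit for every $p\ne1/2$. When $p>1/2$ the limit is random, and is the value of a transportation problem for a Brownian bridge, defined through Young integration. They left open the case $p=1/2$, in which all the scales between $1/n$ and $1$ contribute equally. It is the one-dimensional counterpart of the planar problem of \cite{AKT}, the exponent being half the dimension in both.

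The theory of distributional limits stops at the same exponent. For $p>1/2$ and bounded supports, the dual potentials form a Donsker class and the delta method applies \cite{HKMS}. For $p\le1/2$ the Donsker property fails, already for the uniform law. The other general tool, the Efron--Stein linearization of \cite{dBL}, needs uniqueness of the optimal potential, whereas for $F=G$ every potential is optimal.

Here we settle the critical case and obtain limit laws for all $p\in(0,1)$. We borrow the approach of del Barrio, Cuesta-Albertos and Matr\'an \cite{BCM} to Galton's rank order statistic, which is the Lebesgue measure of a level set. They express both samples through uniform ones and use a strong approximation to trap the empirical level set between two Brownian level sets. The problem is then localized on a contact set, where Lebesgue's differentiation theorem takes the place of smoothness. The trapping step works because Lebesgue measure is a bounded monotone set function. Now, $T_n$ is also an integral over level sets, but the set function involved is neither bounded nor monotone. Our main observation is that {\it its defect of additivity has both properties}. Hence the argument of \cite{BCM} can be applied to each scale separately.

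\subsection{Main results}

Let $\mu$ and $\nu$ be the laws with d.f.'s $F$ and $G$, and let $f$ and $g$ be the densities of their absolutely continuous parts. Atoms and singular parts are allowed. We begin with the critical case.

\begin{Theo}\label{critical}
There is a constant $\kappa$, with $0.078<\kappa\le 1/(2\sqrt\pi)$, such that the following holds. If $p=1/2$, $F=G$ and
\begin{equation}\label{tail}
\int_1^\infty\sqrt{P(|X_1|>x)/x}\,dx<\infty,
\end{equation}
then
$$\frac{\sqrt n}{\log n}\,T_n\to\kappa\int_\Rea\sqrt{f(x)}\,dx\quad\mbox{in }L^2.$$
\end{Theo}

Condition \eqref{tail} holds if some moment of order greater than one is finite. Theorem \ref{critical} supplies the limit missing from \cite{GT} and, in particular, confirms the scaling conjectured in \cite{CDES} for random points at $p=1/2$. The constant is the expectation of a Lipschitz functional of Brownian motion, see \eqref{kappa}.

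When $F\ne G$ the logarithmic term may persist or disappear. Mass common to $\mu$ and $\nu$ does not move under a concave cost. The relevant {\it contact set} is therefore not the set where $F-G$ vanishes, but
$$\Gamma:=\{x\in\Rea:\ F-G\mbox{ is constant in a neighbourhood of }x\}.$$
Over $\Gamma$ the P--P plot runs parallel to the diagonal, and $f=g$ a.e. on $\Gamma$.

\begin{Theo}\label{contact}
Let $p=1/2$. Assume that $\mu$ and $\nu$ have bounded supports and that $\{f=g>0\}\setminus\Gamma$ has zero Lebesgue measure. Then, a.s. and in $L^2$,
$$\frac{\sqrt n}{\log n}\big(T_n-\mathcal T_{1/2}(F,G)\big)\to\kappa\int_\Gamma\sqrt{f(x)}\,dx.$$
\end{Theo}

With a little regularity we can go beyond the first order, for every exponent.

\begin{Theo}\label{mean}
Let $F=G$ have a density $f$ of bounded variation and bounded support. There are constants $\beta_p$, depending only on $p$, and $c_p(F)$ such that
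\begin{align*}
ET_n&=\frac{\beta_p}{n^{p}}\int f^{1-p}+\frac{c_p(F)}{\sqrt n}+O\Big(\frac{\log n}{n^{(1+p)/2}}\Big)&&\mbox{if }p\in(0,1),\ p\neq\tfrac12,\\
ET_n&=\frac{\kappa\log n}{\sqrt n}\int\sqrt f+\frac{c_{1/2}(F)}{\sqrt n}+O\Big(\frac{\log n}{n^{3/4}}\Big)&&\mbox{if }p=\tfrac12.
\end{align*}
\end{Theo}

Thus the local term of \cite{BB} and the Brownian term of \cite{GT} belong to a single expansion, and the logarithm appears when their orders meet. The order of the fluctuations, in contrast, has no phase transition.

\begin{Theo}\label{fluct}
Let $0<p<1$. Assume either that $\mu$ and $\nu$ have bounded supports, or that $F=G$ and $E|X_1|^{2p}<\infty$. Then there is a centered, square integrable random variable $Z=Z_p(F,G)$ such that
$$\sqrt n\,(T_n-ET_n)\convw Z\qquad\mbox{and}\qquad n\Var(T_n)\to\Var(Z).$$
\end{Theo}

The moment condition cannot be weakened, since $T_n$ is not square integrable without it. The variable $Z$ is constructed in Section \ref{limits} as a series of centered functionals of two Brownian bridges, one for each dyadic scale.

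To decide when $Z$ is Gaussian, let $\mathcal C$ be the class of functions satisfying $|\varphi(x)-\varphi(y)|\le|x-y|^p$ for all $x,y$. An {\it optimal potential} is a maximizer of $\int\varphi\,d(\mu-\nu)$ over $\mathcal C$. We call it {\it essentially unique} if the difference of any two optimal potentials is $\mu$-a.e. constant and $\nu$-a.e. constant. Degenerate laws count as Gaussian.

\begin{Theo}\label{gauss}
Let $0<p<1$ and let $\mu$ and $\nu$ have bounded supports. Then $Z$ is Gaussian if and only if the optimal potential $\varphi$ is essentially unique, and in that case $\Var(Z)=\Var\varphi(X_1)+\Var\varphi(Y_1)$. If $\mu(\Gamma)>0$, then $Z$ is not Gaussian, unless $\mu=\nu$ is a point mass.
\end{Theo}

For $p>1/2$ and bounded supports, the limit law and its relation to uniqueness of potentials are known from \cite{HKMS} (see also \cite{GT}). The interest of the last two theorems lies in the range $p\le1/2$. For uniform samples and $p<1/2$, almost all the cost comes from a large number of very short pairs, and one might expect a Gaussian limit. However, the fluctuations are produced by the few long pairs. A similar phenomenon is known for additive functionals of random trees \cite{FK}, which are explicit sums akin to the cost of the Dyck matching.

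\subsection{Organization of the paper}

Section \ref{cutting} is deterministic. It contains the monotonicity property announced above and its main consequence, Proposition \ref{key}. Section \ref{means} deals with the mean cost and gives the proofs of Theorems \ref{critical}, \ref{contact} and \ref{mean}. Theorems \ref{fluct} and \ref{gauss} are proved in Section \ref{limits}, which ends with some examples. The Appendix states the classical approximations and inequalities that we use.

\subsection{Notation}

The letters $I,J$ denote bounded intervals of the form $[a,b)$, and $|I|$ is the length of $I$. An {\it elementary set} is a finite union of such intervals, and a {\it step function} is a finite linear combination of their indicators $\one_I$. Functions of bounded variation (BV) are taken right-continuous. We write $V_I(u)$ for the total variation of $u$ on the interior of $I$, $V(u):=V_{[0,1)}(u)$, $\osc_I(u):=\sup_Iu-\inf_Iu$, and $\|u\|$ for the supremum norm. The partition of $[0,1)$ into $2^k$ equal intervals is $\mathcal D_k$. Weak convergence is denoted by $\convw$. The constants $C$ may change from line to line, and never depend on $n$ or on the scale.

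Throughout, $W$ is a standard Brownian motion, $B_1$ and $B_2$ are independent Brownian bridges, and
$$H:=F-G,\qquad \alpha_n:=\sqrt n\,(F_n-G_n-H),\qquad \mathbb B:=B_1\circ F-B_2\circ G.$$
Our statements are invariant under affine changes of variable. So, when the supports are bounded, we may and do assume that they are contained in $(0,1)$.

\section{Level sets and the cost of cutting}\label{cutting}

For a BV function $u$ with bounded support, set
$$K(u):=\sup_{\varphi\in\mathcal C}\int\varphi\,du.$$
This is a norm, and $K(\one_I)=|I|^p$. Since $|x-y|^p$ is a metric, the Kantorovich--Rubinstein theorem identifies $K(u)$ with the optimal cost of transporting the positive part of $du$ onto its negative part. In particular $T_n=K(F_n-G_n)$, and $\mathcal T_p(F,G)=K(H)$ for bounded supports. For an elementary set $A$ we write $K(A):=K(\one_A)$.

The first lemma is a form of the known decomposition of a concave matching problem into alternating chains (see \cite{Aggarwal}, \cite{McCann} and \cite{DSS}). We include a proof.

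\begin{Lemm}\label{coarea}
For every step function $u$,
$$K(u)=\int_0^\infty\big(K(\{u>y\})+K(\{u<-y\})\big)\,dy.$$
\end{Lemm}

\noindent{\bf Proof.} Call $L(u)$ the right-hand side. The triangle inequality gives $K(u)\le L(u)$. Both sides are positively homogeneous, and continuous in the values of $u$ on a fixed partition. So it suffices to prove the converse inequality for integer-valued $u$.

An optimal matching of the upward and downward unit jumps gives a representation $u=\sum_{j=1}^r\varepsilon_j\one_{I_j}$, with $\varepsilon_j=\pm1$ and $\sum_j|I_j|^p=K(u)$. By the triangle inequality no representation of this form has a smaller sum. Suppose that two of the intervals overlap without being nested. If their signs agree, replace them by their union and their intersection. If the signs differ, replace them by their two differences. The sum decreases strictly in both cases, in the first one by strict concavity. Hence any two of the intervals are nested or disjoint.

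Order the intervals by decreasing length and put $u_j=\sum_{i\le j}\varepsilon_i\one_{I_i}$. Then $u_{j-1}$ is an integer constant on $I_j$. Passing to $u_j$ therefore modifies a single level set, for $y$ in an interval of length one, by adding or removing $I_j$. Thus $L(u_j)\le L(u_{j-1})+|I_j|^p$, and $L(u)\le K(u)$. \FIN

The set function $K$ is not monotone, and it is unbounded on the subsets of any interval. The next lemma gives two combinations of its values which are monotone and bounded. The first step of the proof is the classical passage from convexity to submodularity (see \cite{Lovasz}).

\begin{Lemm}\label{monotone}
Let $J$ be an interval.
\begin{itemize}
\item[a)] On elementary sets, $d_J(A):=K(A\cap J)+K(A\setminus J)-K(A)$ is nondecreasing for inclusion, and $0\le d_J\le2|J|^p$.
\item[b)] On elementary subsets of $J$, $e_J(A):=K(A)-K(J\setminus A)$ is nondecreasing for inclusion, and $|e_J|\le|J|^p$.
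\end{itemize}
\end{Lemm}

\noindent{\bf Proof.} By Lemma \ref{coarea},
$$K(A\cup A')+K(A\cap A')=K(\one_A+\one_{A'})\le K(A)+K(A').$$
Let $A_1\subset A_1'$ be disjoint from $A_2$. Applied to $A_1'$ and $A_1\cup A_2$, this inequality gives
$$K(A_1)+K(A_2)-K(A_1\cup A_2)\le K(A_1')+K(A_2)-K(A_1'\cup A_2).$$
So $d_J(A)$ does not decrease when we enlarge $A\cap J$, nor when we enlarge $A\setminus J$. Together with the triangle inequality, this yields
$$0\le d_J(A)\le d_J(A\cup J)=K(J)+K(A\setminus J)-K(A\cup J)\le2K(J).$$

For b), let $A\subset A'\subset J$. Then $\one_A-\one_{J\setminus A'}=\one_{A'}-\one_{J\setminus A}$. By Lemma \ref{coarea} the left-hand side has norm $K(A)+K(J\setminus A')$, while the right-hand side has norm at most $K(A')+K(J\setminus A)$. Thus $e_J(A)\le e_J(A')$. Finally, $e_J(J)=-e_J(\emptyset)=|J|^p$. \FIN

We now localize the cost. For $I=[a,b)$ and a BV function $u$, define
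\begin{equation}\label{KI}
K_I(u):=K\big((u-u(a))\one_I\big)=\max\Big\{\int_{(a,b)}\varphi\,du:\ \varphi\in\mathcal C,\ \varphi(b)=0\Big\}.
\end{equation}
The functions in \eqref{KI}, restricted to $[a,b]$, form a compact set for the supremum norm. Clearly $K_I$ is a seminorm and $K_I(u)\le|I|^pV_I(u)$.

\begin{Prop}\label{key}
Let $I=[a,b)$, $a<c<b$ and $\Delta:=K_I-K_{[a,c)}-K_{[c,b)}$. For all BV functions $u,w$,
\begin{equation}\label{lip}
|\Delta(u)-\Delta(w)|\le7\,|I|^p\osc_I(u-w).
\end{equation}
Hence $\Delta$ extends uniquely to all c\`adl\`ag functions in such a way that \eqref{lip} holds.
\end{Prop}

\noindent{\bf Proof.} Suppose first that $u$ and $w$ are step functions. We can assume that they vanish at $a$ and outside $I$, so that $\eta:=\|u-w\|\le\osc_I(u-w)$. Put $J=[c,b)$. Then $\Delta=\Delta_2-\Delta_1$, where, by Lemma \ref{coarea},
\begin{align}
\Delta_1(u)&:=K(u\one_J)+K(u\one_{J^c})-K(u)\nonumber\\
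&\ =\int_0^\infty\big(d_J(\{u>y\})+d_J(\{u<-y\})\big)\,dy,\label{D1}\\
\Delta_2(u)&:=K(u\one_J)-K\big((u-u(c))\one_J\big)=\int_0^{u(c)}e_J(J\cap\{u>y\})\,dy.\nonumber
\end{align}
The last equality follows by taking $t=0$ and $t=u(c)$ in
$$K((u-t)\one_J)=\int_t^\infty K(J\cap\{u>y\})\,dy+\int_{-\infty}^tK(J\setminus\{u>y\})\,dy.$$

The level sets of $w$ are trapped between those of $u$:
$$\{u>y+\eta\}\subset\{w>y\}\subset\{u>y-\eta\},$$
and likewise for $-u$ and $-w$. Using the monotonicity of $d_J$ for $y>\eta$ and its bound for $y\le\eta$, we get
$$\int_0^\infty d_J(\{w>y\})\,dy\le2\eta|J|^p+\int_0^\infty d_J(\{u>y\})\,dy.$$
By symmetry, $|\Delta_1(u)-\Delta_1(w)|\le4\eta|J|^p$. In $\Delta_2$, changing the upper limit from $w(c)$ to $u(c)$ costs at most $\eta|J|^p$. By the monotonicity of $e_J$, the integrand for $w$ lies between the two translates by $\pm\eta$ of the integrand for $u$. Such a translation changes the integral by at most $2\eta|J|^p$. This proves \eqref{lip} for step functions.

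For a c\`adl\`ag $u$, take finite partitions of $I$, having $c$ as a division point, such that both the mesh $\delta_j$ and the largest oscillation of $u$ on a cell tend to zero. On each cell let $u_j$ equal the value of $u$ at its left end. Then $u_j\to u$ uniformly on $I$. If $u$ is BV, the three seminorms of $u-u_j$ which appear in $\Delta$ are at most $\delta_j^pV_I(u)$, so $\Delta(u_j)\to\Delta(u)$. Both assertions follow. \FIN

We write $\Delta_I$ for this functional when $c$ is the midpoint of $I$. It is positively homogeneous, and
\begin{equation}\label{scaling}
\Delta_I(u)=|I|^p\,\Delta_{[0,1)}\big(u(a+|I|\,\cdot)\big).
\end{equation}
Repeated halving gives, on BV functions,
\begin{equation}\label{decomp}
K_{[0,1)}=\Phi_k+R_k,\qquad\Phi_k:=\sum_{j<k}\sum_{I\in\mathcal D_j}\Delta_I,\qquad R_k:=\sum_{I\in\mathcal D_k}K_I.
\end{equation}
The two parts are controlled by different norms:
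\begin{equation}\label{twonorms}
|\Phi_k(u)-\Phi_k(w)|\le C2^{k(1-p)}\|u-w\|,\qquad|R_k(u)-R_k(w)|\le2^{-kp}V(u-w).
\end{equation}
The first bound holds for all c\`adl\`ag functions, in particular for Brownian paths.

To handle $F\ne G$ we also need some differentiability. Let $\mathcal S_I(h)$ be the set of maximizers in \eqref{KI} for the function $h$, viewed as functions on $[a,b]$.

\begin{Lemm}\label{danskin}
Let $h_j,h,u$ be BV functions with $V_I(h_j-h)\to0$, and let $s_j\to\infty$. If $h_j=h$ for every $j$, or if $\mathcal S_I(h)$ has only one element, then
$$K_I(s_jh_j+u)-K_I(s_jh_j)\to\max_{\varphi\in\mathcal S_I(h)}\int_{(a,b)}\varphi\,du.$$
\end{Lemm}

\noindent{\bf Proof.} For any $\varphi_j\in\mathcal S_I(h_j)$ and $\tilde\varphi_j\in\mathcal S_I(h_j+u/s_j)$, the difference is at least $\int\varphi_j\,du$ and at most $\int\tilde\varphi_j\,du$. Both sequences are relatively compact, and their limit points belong to $\mathcal S_I(h)$. This settles the second case. In the first case we choose $\varphi_j$ to attain the stated maximum. \FIN

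\begin{Coro}\label{deriv}
\begin{itemize}
\item[a)] For every c\`adl\`ag $u$ the limit
$$\Phi_k'(u):=\lim_{s\to\infty}\big(\Phi_k(sH+u)-\Phi_k(sH)\big)$$
exists. The functional $\Phi_k'$ is positively homogeneous and Lipschitz for $\|\cdot\|$.
\item[b)] Let $h(t)=\theta t$ with $\theta\ne0$, $V(h_j-h)\to0$ and $s_j\to\infty$. There is a bounded linear functional $\Lambda$ such that, for every c\`adl\`ag $u$,
$$\Delta_{[0,1)}(s_jh_j+u)-\Delta_{[0,1)}(s_jh_j)\to\Lambda(u).$$
\end{itemize}
\end{Coro}

\noindent{\bf Proof.} For step functions $u$ apply Lemma \ref{danskin}. In b) the only element of $\mathcal S_{[a,b)}(h)$ is $\sgn(\theta)(b-x)^p$, so the limit is linear in $u$. By Proposition \ref{key} the differences are Lipschitz in $u$, uniformly in $s$ and $j$. The convergence therefore extends to uniform limits of step functions. \FIN

\section{The mean cost and the critical exponent}\label{means}

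In view of Proposition \ref{key} we can define, with $p=1/2$,
\begin{equation}\label{kappa}
\kappa:=\frac{\sqrt2}{\log2}\,E\,\Delta_{[0,1)}(W).
\end{equation}
We first prove Theorem \ref{contact} for this constant. The bounds on $\kappa$ are obtained in Lemma \ref{bounds}.

\medskip
\noindent{\bf Proof of Theorem \ref{contact}.} Let $N=\lceil\log_2n\rceil$. Both $\sqrt nR_N(F_n-G_n)$ and $\sqrt nR_N(H)$ lie in $[0,2]$. Hence, by \eqref{decomp},
\begin{equation}\label{scales}
\sqrt n\big(ET_n-\mathcal T_{1/2}(F,G)\big)=\sum_{k<N}\int_0^1\psi_{n,k}(x)\,dx+O(1),
\end{equation}
where, for $x\in I\in\mathcal D_k$,
$$\psi_{n,k}(x):=2^kE\big[\Delta_I(\sqrt nH+\alpha_n)-\Delta_I(\sqrt nH)\big].$$
From \eqref{lip} and \eqref{osc} we get $|\psi_{n,k}(x)|\le C(2^k(\mu+\nu)(I))^{1/2}$. Thus $\int\psi_{n,k}^2\le C$, and these functions are uniformly integrable. We claim that, along any sequence of pairs $(n,k)$ with $k\to\infty$ and $2^k\le n/\log^4n$,
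\begin{equation}\label{claim}
\psi_{n,k}(x)\to\kappa\log2\,\sqrt{f(x)}\,\one_\Gamma(x)\quad\mbox{for a.e. }x.
\end{equation}

Let $I=[a,a+2^{-k})$ be the cell that contains $x$. For $t\in[0,1)$ put $\tilde F(t)=2^k(F(a+2^{-k}t)-F(a))$, and define $\tilde G$ and $\tilde H$ in the same way. By Lebesgue's differentiation theorem for measures, for a.e. $x$ the functions $\tilde F$ and $\tilde G$ converge in total variation to $f(x)t$ and $g(x)t$. Fix such an $x$ and put $s=(n2^{-k})^{1/2}\to\infty$. By \eqref{scaling},
$$\psi_{n,k}(x)=E\big[\Delta_{[0,1)}(s\tilde H+\tilde\alpha)-\Delta_{[0,1)}(s\tilde H)\big],$$
with $\tilde\alpha(t)=2^{k/2}(\alpha_n(a+2^{-k}t)-\alpha_n(a))$.

We make three replacements, bounding each error by \eqref{lip}. First we replace $\alpha_n$ by $\mathbb B$. By \eqref{kmt} the error is $O(s^{-1}\log n)=o(1)$. Next we write $B_i(t)=W_i(t)-tW_i(1)$, with independent Brownian motions $W_i$, and replace $B_i$ by $W_i$. The error is $O(2^{k/2}(\mu+\nu)(I))=o(1)$. The resulting process has the law of $W_1\circ\tilde F-W_2\circ\tilde G$. Finally we replace $\tilde F$ and $\tilde G$ in this process by their uniform limits, again with error $o(1)$. Therefore
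$$\psi_{n,k}(x)=E\Big[\Delta_{[0,1)}\big(s\tilde H+\sqrt{f(x)+g(x)}\,W\big)-\Delta_{[0,1)}(s\tilde H)\Big]+o(1).$$

If $x\in\Gamma$, then $f(x)=g(x)$ and eventually $\tilde H=0$, so the limit is $\kappa\log2\sqrt{f(x)}$. If $f(x)=g(x)=0$, the limit is zero. If $f(x)\ne g(x)$, Corollary \ref{deriv} b) and dominated convergence show that the limit is a multiple of $E\Lambda(W)=0$. By assumption these cases cover a.e. $x$, and \eqref{claim} is proved.

By uniform integrability, $\int\psi_{n,k}\to\kappa\log2\int_\Gamma\sqrt f$ uniformly over the $k$ with $\log n\le2^k\le n/\log^4n$. The other terms in \eqref{scales} are bounded, and there are $O(\log\log n)$ of them. This gives the convergence of the means.

Changing one observation changes $T_n$ by at most $1/n$. So \eqref{mcd} gives $P(\sqrt n|T_n-ET_n|>t)\le2e^{-t^2}$. Convergence in $L^2$ follows, and a.s. convergence follows from the Borel--Cantelli lemma. \FIN

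The second-order term requires a precise evaluation of the small scales, which is easier for Poisson samples. Let $S$ be the difference of two independent Poisson processes of unit rate, and set
$$m(t):=EK_{[0,t)}(S),\qquad\rho(t):=\begin{cases}t^{p+1/2},&p\ne1/2,\\ t\log t,&p=1/2.\end{cases}$$

\begin{Lemm}\label{poisson}
For $0<p<1$ there are constants $\beta_p$ and $\gamma_p$, with $\gamma_{1/2}=\kappa$, such that
$$|m(t)-\beta_pt-\gamma_p\rho(t)|\le Ct^p\log(2+t)\quad\mbox{for every }t>0.$$
\end{Lemm}

\noindent{\bf Proof.} For $t<t'$ we have $|m(t')-m(t)|\le EK(S\one_{[t,t')})\le2t'(t'-t)^p$, so $m$ is continuous. For $j=2,3$ the functional $K_{[0,jt)}-\sum_{i=0}^{j-1}K_{[it,(i+1)t)}$ is a sum of $j-1$ functionals of the kind in Proposition \ref{key}. By scaling, its mean at $\sqrt2W$ is $\theta_jt^{p+1/2}$ for some constant $\theta_j$. From \eqref{lip} and \eqref{kmtp},
\begin{equation}\label{recursion}
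m(jt)-jm(t)=\theta_jt^{p+1/2}+O(t^p\log(2+t)),\qquad t>0.
\end{equation}

Now $\rho(jt)-j\rho(t)$ is a nonzero multiple of $t^{p+1/2}$. So there is a constant $\gamma^{(j)}$ such that $r_j(t):=(m(t)-\gamma^{(j)}\rho(t))/t$ satisfies
$$r_j(jt)-r_j(t)=O(t^{p-1}\log(2+t)).$$
For $p=1/2$ we have $\theta_2=2\sqrt2E\Delta_{[0,1)}(W)$, whence $\gamma^{(2)}=\theta_2/(2\log2)=\kappa$. Since $p<1$, the errors are summable along geometric sequences. Hence $r_j(j^it)$ converges, as $i\to\infty$ and locally uniformly in $t$, to a continuous function $P_j$ with
\begin{equation}\label{periodic}
P_j(jt)=P_j(t),\qquad r_j(t)=P_j(t)+O(t^{p-1}\log(2+t)).
\end{equation}

It remains to show that $P_2$ is constant. The functions $P_j$ are bounded and, by \eqref{periodic},
$$(\gamma^{(2)}-\gamma^{(3)})\rho(t)/t+P_2(t)-P_3(t)\to0\quad\mbox{as }t\to\infty.$$
If $p\ge1/2$ this forces $\gamma^{(2)}=\gamma^{(3)}$, and if $p<1/2$ then $\rho(t)/t\to0$. In both cases $P_2-P_3\to0$, so $P_2(3t)-P_2(t)\to0$. This last function is invariant under $t\mapsto2t$, hence it vanishes identically. Thus $P_2$ is invariant under the multiplicative group generated by $2$ and $3$, which is dense in $(0,\infty)$. Being continuous, $P_2$ is constant. \FIN

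\begin{Lemm}\label{bounds}
We have $(6\sqrt{3\pi}\log2)^{-1}\le\kappa\le(2\sqrt\pi)^{-1}$.
\end{Lemm}

\noindent{\bf Proof.} For the lower bound we use the Faber--Schauder description of H\"older functions \cite{Ciesielski}. Let $F=G$ be uniform on $(0,1)$, $N=\lceil\log_2n\rceil$ and $\phi_I(x):=|I|^{-1/2}\operatorname{dist}(x,I^c)$. For any choice of signs, the increment of $\sum_{k<N}\sum_{I\in\mathcal D_k}\pm\phi_I$ between two points at distance $\delta$ is at most
$$\sum_{k\in\mathbb Z}\min(2^{k/2}\delta,2^{-k/2})\le\frac{1+2^{-1/2}}{1-2^{-1/2}}\sqrt\delta<6\sqrt\delta.$$
Therefore
$$\sqrt nT_n=K(\alpha_n)\ge\frac16\sum_{k<N}\sum_{I\in\mathcal D_k}\Big|\int\phi_I\,d\alpha_n\Big|.$$
For $I\in\mathcal D_k$, the variable $2^k\int\phi_I\,d\alpha_n$ has variance $\frac16-2^{-k-3}$, and is a sum of $n$ independent centered terms bounded by $(2^k/n)^{1/2}$. By the central limit theorem its mean absolute value tends to $(3\pi)^{-1/2}$ when $k\to\infty$ and $N-k\to\infty$. The lower bound now follows from Theorem \ref{contact}.

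For the upper bound we use a version of the Dyck matching of \cite{CDES}. If $S$ jumps upwards at $x$, let $x+\tau_x$ be the time of its first return to the level $S(x-)$. Then
$$S\one_{[0,t)}=\sum_x\one_{[x,(x+\tau_x)\wedge t)}-\sum_z\one_{[z,t)},$$
where $x$ runs over the upward jumps before $t$, and $z$ over the jumps to a new minimum before $t$. The second sum has $O(\sqrt t)$ terms on average. Each $\tau_x$ is distributed as the hitting time $\tau$ of $-1$ and is independent of the past. By reflection, $P(\tau>y)=P(S(y)\in\{0,1\})\sim(\pi y)^{-1/2}$. Hence
$$m(t)\le t\,E\sqrt{\tau\wedge t}+O(t)=\frac{1+o(1)}{2\sqrt\pi}\,t\log t,$$
and Lemma \ref{poisson} completes the proof. \FIN

\noindent{\bf Proof of Theorem \ref{critical}.} Only the tails remain to be treated. Apply the decomposition \eqref{decomp} to an arbitrary interval $I$, with $N=\lceil\log_2n\rceil$ generations. By \eqref{lip}, \eqref{osc} and the Cauchy--Schwarz inequality, each generation contributes at most $C\sqrt{|I|\mu(I)}$ to $EK_I(\alpha_n)$. The remainder is at most $(|I|/n)^{1/2}EV_I(\alpha_n)\le2|I|^{1/2}\mu(I)$. Thus
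$$EK_I(\alpha_n)\le C\log n\sqrt{|I|\mu(I)},\qquad n\ge2.$$

Let $J=[-2^r,2^r)$. Its complement is the union of the intervals $[2^j,2^{j+1})$ and $[-2^{j+1},-2^j)$ with $j\ge r$. For each of these intervals $I=[a,b)$ we have $K(\alpha_n\one_I)\le K_I(\alpha_n)+|I|^{1/2}|\alpha_n(a)|$. Therefore
\begin{equation}\label{tails}
E|K(\alpha_n)-K(\alpha_n\one_J)|\le C\log n\sum_{j\ge r}\big(2^jP(|X_1|\ge2^j)\big)^{1/2}.
\end{equation}
The series converges by \eqref{tail}. This also implies that $\int\sqrt f$ and $E|X_1|$ are finite.

Now $\alpha_n\one_J$ is the process $\alpha_n$ of the samples projected onto $[-2^r,2^r]$. So Theorem \ref{contact} gives $EK(\alpha_n\one_J)/\log n\to\kappa\int_J\sqrt f$. Letting $r\to\infty$ in \eqref{tails}, we obtain $\sqrt nET_n/\log n\to\kappa\int\sqrt f$. Finally, \eqref{es} gives $\Var(\sqrt nT_n)\le E|X_1-X_2|<\infty$. \FIN

\noindent{\bf Proof of Theorem \ref{mean}.} Take any $k$ with $\sqrt n\le2^k\le2\sqrt n$, and put $\epsilon_n=n^{-p/2}\log n$. By \eqref{decomp}, \eqref{twonorms} and \eqref{kmt},
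$$\sqrt nET_n=E\Phi_k(\mathbb B)+n^{-1/2}ER_k\big(n(F_n-G_n)\big)+O(\epsilon_n).$$

Let $f_k$ be obtained by averaging $f$ over the cells of $\mathcal D_k$. Since $f$ is BV, $\int|f-f_k|\le C2^{-k}$. Each sample can therefore be coupled with a Poisson process of intensity $nf_k$ so that, on average, they differ in $O(\sqrt n+n2^{-k})=O(\sqrt n)$ points. By the second bound in \eqref{twonorms}, this replacement produces an error $O(2^{-kp})=O(\epsilon_n)$. After the replacement, the mean cost of a cell $I$ is $(|I|/t_I)^pm(t_I)$, where $t_I=n\mu(I)$. Cells with $\mu(I)=0$ cost nothing and are omitted below.

By Lemma \ref{poisson}, $n^{-1/2}$ times the sum of these costs equals, up to $O(\epsilon_n)$,
\begin{align*}
&\beta_pn^{1/2-p}\int f_k^{1-p}+\gamma_p\sum_{I\in\mathcal D_k}|I|^p\mu(I)^{1/2}&&\mbox{if }p\ne\tfrac12,\\
&\kappa\log n\int\sqrt{f_k}+\sum_{I\in\mathcal D_k}\sqrt{|I|\mu(I)}\,\big(\beta_{1/2}+\kappa\log\mu(I)\big)&&\mbox{if }p=\tfrac12.
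\end{align*}
Also, $\int|f_k^{1-p}-f^{1-p}|\le(\int|f_k-f|)^{1-p}\le Cn^{-(1-p)/2}$. So $f_k$ can be replaced by $f$ in the first terms, again with error $O(\epsilon_n)$.

Let $x_n$ be $\sqrt nET_n$ minus this first term, written with $f$. We have shown that $x_n=y_k+O(\epsilon_n)$, where $y_k$ does not depend on $n$. For $n=4^k$ both $k$ and $k+1$ are admissible, so $y_{k+1}-y_k=O(k2^{-kp})$. Hence $y_k=c_p(F)+O(k2^{-kp})$ for some constant $c_p(F)$, and $x_n=c_p(F)+O(\epsilon_n)$. \FIN

\section{Distributional limits}\label{limits}

The small scales may dominate the mean cost but, by the second bound in \eqref{twonorms}, they contribute little to the variance. The large scales are handled by strong approximation.

\medskip
\noindent{\bf Proof of Theorem \ref{fluct}.} We use the construction in Appendix A, in which the same pair $(B_1,B_2)$ serves for every $n$. We will show that $\xi_n:=\sqrt n(T_n-ET_n)$ converges in $L^2$.

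Suppose first that the supports are bounded. By \eqref{decomp},
$$\sqrt nT_n=\Phi_k(\sqrt nH+\alpha_n)+\sqrt nR_k(F_n-G_n).$$
Changing one observation changes the last term by at most $2^{1-kp}/\sqrt n$. By \eqref{es}, its standard deviation is at most $2^{1-kp}$. For fixed $k$, \eqref{twonorms}, \eqref{kmt}, Corollary \ref{deriv} a) and dominated convergence give
$$\Phi_k(\sqrt nH+\alpha_n)-\Phi_k(\sqrt nH)\to\Phi_k'(\mathbb B)\quad\mbox{in }L^2.$$
Setting $Z_k:=\Phi_k'(\mathbb B)-E\Phi_k'(\mathbb B)$, we conclude that
$$\limsup_{n\to\infty}\|\xi_n-Z_k\|_{L^2}\le2^{1-kp}.$$
In particular $\|Z_{k+1}-Z_k\|_{L^2}\le2^{2-kp}$. Thus
\begin{equation}\label{Z}
Z:=\lim_{k\to\infty}Z_k
\end{equation}
exists a.s. and in $L^2$, and $\xi_n\to Z$ in $L^2$.

Now let $F=G$ and $E|X_1|^{2p}<\infty$. Put $J=[-M,M)$ and write
$$\sqrt nT_n=K(\alpha_n\one_J)+K(\alpha_n\one_{J^c})-D_n.$$
The first term is $\sqrt n$ times the cost for the samples projected onto $[-M,M]$. After centering, it converges in $L^2$ by the bounded case. An observation at $x$ contributes to $\alpha_n\one_{J^c}$ a step function of norm $n^{-1/2}((|x|-M)^+)^p$. So, by \eqref{es},
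$$\Var K(\alpha_n\one_{J^c})\le4E\big((|X_1|-M)^+\big)^{2p}.$$
The term $D_n$ is given by \eqref{D1} with $u=\alpha_n$. Since $d_J$ vanishes on subsets of $J$, we have $0\le D_n\le4|J|^p\sup_{J^c}|\alpha_n|$. Hence \eqref{osc} yields
$$ED_n^2\le CM^{2p}P(|X_1|\ge M).$$
Both bounds are uniform in $n$ and tend to zero as $M\to\infty$. Therefore $(\xi_n)$ is a Cauchy sequence in $L^2$. \FIN

To decide whether $Z$ is Gaussian we study its behaviour under translations of the bridges.

\medskip
\noindent{\bf Proof of Theorem \ref{gauss}.} Regard $Z$ as a function of $\omega=(B_1,B_2)$, defined on the set $\Omega_0$ where the limit \eqref{Z} exists. The Cameron--Martin space $\mathcal H$ consists of the pairs $v=(v_1,v_2)$ of absolutely continuous functions on $[0,1]$ that vanish at both ends and satisfy $|v|^2:=\int(v_1'^2+v_2'^2)<\infty$. Translating $\omega$ by $v$ adds to $\mathbb B$ the BV function $u_v=v_1\circ F-v_2\circ G$.

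Let $K'(u)$ be the limit in Lemma \ref{danskin} for $I=[0,1)$ and $h_j=H$. It is sublinear in $u$. In terms of the quantile functions,
$$\int\varphi\,du_v=\int_0^1\big(\varphi(F^{-1})v_1'-\varphi(G^{-1})v_2'\big)=:\langle\hat\varphi,v\rangle.$$
This defines $\hat\varphi\in\mathcal H$, with $|\hat\varphi|^2=\Var\varphi(X_1)+\Var\varphi(Y_1)$. Thus $v\mapsto K'(u_v)$ is the support function of the compact set
$$\mathcal E:=\{\hat\varphi:\ \varphi\mbox{ is an optimal potential}\}.$$
Essential uniqueness means that $\mathcal E$ has one element. Put $\sigma:=\max_{e\in\mathcal E}|e|$.

We claim that $\Omega_0$ is invariant under translations by $\mathcal H$ and that, for $\omega\in\Omega_0$ and $v\in\mathcal H$,
\begin{equation}\label{recession}
Z(\omega+v)-Z(\omega)\le K'(u_v),\qquad\lim_{s\to\infty}\frac{Z(\omega+sv)}s=K'(u_v).
\end{equation}
Indeed, put $A_k(w,u):=\Phi_k'(w+u)-\Phi_k'(w)$. For BV functions $w$ and $u$, \eqref{decomp} and \eqref{twonorms} give
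\begin{equation}\label{incr}
\big|A_k(w,u)-\big(K'(w+u)-K'(w)\big)\big|\le2^{-kp}V(u).
\end{equation}
Consequently
\begin{align*}
A_k(w,u)&\le K'(u)+2^{-kp}V(u),\\
|A_k(w,u)-A_j(w,u)|&\le(2^{-kp}+2^{-jp})V(u).
\end{align*}
By continuity these two inequalities hold for every c\`adl\`ag $w$, in particular for $w=\mathbb B$. They give the invariance of $\Omega_0$, the first part of \eqref{recession}, and
$$|Z(\omega+sv)-Z(\omega)-A_j(\mathbb B,su_v)|\le s\,2^{-jp}V(u_v),\qquad s>0.$$
Since $\Phi_j'$ is Lipschitz and homogeneous, $A_j(\mathbb B,su_v)/s\to\Phi_j'(u_v)$ as $s\to\infty$. By \eqref{incr} with $w=0$, $\Phi_j'(u_v)\to K'(u_v)$ as $j\to\infty$. The claim follows.

From \eqref{recession} we get $|Z(\omega+v)-Z(\omega)|\le\sigma|v|$, so Appendix B applies to $Z$. If $\mathcal E=\{\hat\varphi\}$, then \eqref{recession}, used for $v$ and $-v$, gives $Z(\omega+v)-Z(\omega)=\langle\hat\varphi,v\rangle$. Hence $Z$ is the Wiener integral of $\hat\varphi$, and it is Gaussian with the stated variance.

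Conversely, suppose that $Z$ is Gaussian. If $\sigma=0$ then $\mathcal E=\{0\}$, so let $\sigma>0$. Choose a unit vector $v$ with $K'(u_v)=\sigma$. Write $\omega=\omega^\perp+\zeta v$, where $\zeta$ is standard normal and independent of $\omega^\perp$. Let $0<\sigma'<\sigma$. By \eqref{recession} there is $s_0$ such that, with probability at least $1/2$, $Z(\omega^\perp+sv)\ge\sigma's$ for all $s\ge s_0$. Hence
$$P(Z\ge\sigma's)\ge\tfrac12P(\zeta\ge s),\qquad s\ge s_0.$$
For a Gaussian $Z$ this implies $\Var(Z)\ge\sigma'^2$. So $\Var(Z)\ge\sigma^2$, and equality holds in \eqref{poincare}. Therefore $Z$ is the Wiener integral of some $e\in\mathcal H$. The second part of \eqref{recession} now gives $K'(u_v)=\langle e,v\rangle$ for every $v\in\mathcal H$, that is, $\mathcal E=\{e\}$.

It remains to consider the case $\mu(\Gamma)>0$. If $\mu=\nu$, every $\varphi\in\mathcal C$ is optimal, and essential uniqueness holds only for a point mass. Otherwise $\Gamma^c$, the support of $\mu-\nu$, is compact and $\mu(\Gamma^c)=\nu(\Gamma^c)>0$. Given an optimal $\varphi$, the functions
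$$\varphi^+(x)=\min_{y\in\Gamma^c}\big(\varphi(y)+|x-y|^p\big),\qquad\varphi^-(x)=\max_{y\in\Gamma^c}\big(\varphi(y)-|x-y|^p\big)$$
belong to $\mathcal C$ and equal $\varphi$ on $\Gamma^c$, so both are optimal. For $x\in\Gamma$ and $y,y'\in\Gamma^c$ we have $|x-y|^p+|x-y'|^p>|y-y'|^p$. Thus $\varphi^+-\varphi^-$ is positive on $\Gamma$ and zero on $\Gamma^c$, and it is not $\mu$-a.e. constant. \FIN

\subsection{Some examples and remarks}

\begin{Ejem}{\rm
Let both samples be uniform on $(0,1)$, and let $M_n=nT_n$ be the total cost of the optimal matching. Theorems \ref{mean} and \ref{fluct} give
\begin{align*}
n^{-1/2}\big(M_n-\beta_pn^{1-p}\big)&\convw c_p(F)+Z_p(F,F)&&\mbox{if }p\ne\tfrac12,\\
n^{-1/2}M_n-\kappa\log n&\convw c_{1/2}(F)+Z_{1/2}(F,F)&&\mbox{if }p=\tfrac12.
\end{align*}
By Theorem \ref{gauss} none of these limits is Gaussian or degenerate. For $p>1/2$ the centering is negligible and the limit is the one found in \cite{GT}. For $p\le1/2$ it can be regarded as a renormalized value of their Brownian transportation problem. \FIN}
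\end{Ejem}

\begin{Ejem}{\rm
Let $\mu$ and $\nu$ be uniform on $(0,1)$ and on $(\theta,1+\theta)$, with $0<\theta<1$. The quantile functions never meet, but $\Gamma\cap(0,1)=(\theta,1)$. For $p=1/2$,
$$\frac{\sqrt n}{\log n}\big(T_n-\mathcal T_{1/2}(F,G)\big)\to\kappa(1-\theta)\quad\mbox{a.s.}$$
So the plug-in estimator of $\mathcal T_{1/2}(F,G)$ is not $\sqrt n$-consistent. Its fluctuations are non-Gaussian for every $p\in(0,1)$. \FIN}
\end{Ejem}

\begin{Ejem}{\rm
Let $F(x)=x$ and $G(x)=x^2$ on $[0,1]$. Now $\mu(\Gamma)=0$ and the limit in Theorem \ref{contact} is zero. The function $\varphi(x)=\frac12\sgn(1-2x)|1-2x|^p$ belongs to $\mathcal C$, and $\varphi(x)-\varphi(1-x)=(1-2x)^p$ for $0\le x<1/2$. The map $x\mapsto1-x$ carries $(\mu-\nu)^+$ onto $(\mu-\nu)^-$, so both the map and $\varphi$ are optimal. Any other optimal potential $\tilde\varphi$ satisfies the same identity, and hence
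$$\tilde\varphi(x')-\tilde\varphi(x)\le(1-x-x')^p-(1-2x)^p,\qquad x,x'\in(0,1/2).$$
Exchanging $x$ and $x'$ shows that $\tilde\varphi'=\varphi'$ on $(0,1/2)$. It follows that $\tilde\varphi-\varphi$ is constant on $[0,1]$. The fluctuations are therefore Gaussian for every $p\in(0,1)$. \FIN}
\end{Ejem}

\begin{Nota}{\rm
We have no closed form for $\kappa$. However, by \eqref{recursion},
$$\kappa=\frac{m(2t)-2m(t)}{2t\log2}+O\big(t^{-1/2}\log t\big)\quad\mbox{as }t\to\infty,$$
so it can be approximated at a polynomial rate from finite matching problems. We have not treated $F\ne G$ with unbounded supports, nor the size of the bias when $\{f=g>0\}\setminus\Gamma$ has positive measure. \FIN}
\end{Nota}

\appendix
\section*{Appendix.}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Approximation of empirical and Poisson processes}

By \cite{KMT}, the empirical process $a_n$ of $n$ independent uniform variables can be coupled with a Brownian bridge $B$ so that, for universal positive constants,
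$$P\big(\sqrt n\,\|a_n-B\|>x+C_1\log n\big)\le C_2e^{-C_3x},\qquad x>0.$$
Drawing the sample of each size from its conditional law given $B$, we can use the same bridge for every $n$. Do this for two independent uniform samples, and obtain the $X$'s and the $Y$'s by applying $F^{-1}$ and $G^{-1}$. If $a_n^1$ and $a_n^2$ are the two uniform empirical processes, then $\alpha_n=a_n^1\circ F-a_n^2\circ G$. Hence, for arbitrary $F$ and $G$ and $n\ge2$,
\begin{equation}\label{kmt}
\big(E\|\alpha_n-\mathbb B\|^2\big)^{1/2}\le C\,\frac{\log n}{\sqrt n}.
\end{equation}

The theorem of \cite{KMT} for sums of i.i.d. variables with an exponential moment gives a coupling with $E\max_{i\le n}|S(i)-\sqrt2W(i)|\le C\log(2+n)$. The largest oscillation of either process between consecutive integers up to $n$ also has mean $O(\log(2+n))$. Thus
\begin{equation}\label{kmtp}
E\sup_{0\le x\le t}|S(x)-\sqrt2W(x)|\le C\log(2+t),\qquad t>0.
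\end{equation}

Finally, for every interval $I$, bounded or not,
\begin{equation}\label{osc}
E\big(\osc_I(\alpha_n)\big)^2\le C(\mu+\nu)(I).
\end{equation}
To see this, symmetrize each sample with independent random signs, and apply Doob's inequality to the partial sums of the signs of the ordered observations in $I$.

\subsection{Variance and concentration inequalities}

Let $\xi$ be a square integrable function of finitely many independent variables, and let $\xi^{(i)}$ be its value when the $i$-th variable is replaced by an independent copy. The Efron--Stein inequality states that
\begin{equation}\label{es}
\Var(\xi)\le\frac12\sum_iE(\xi-\xi^{(i)})^2.
\end{equation}
If changing the $i$-th variable never changes $\xi$ by more than $c_i$, the bounded differences inequality gives
\begin{equation}\label{mcd}
P(|\xi-E\xi|>t)\le2\exp\Big(-2t^2\Big/\sum_ic_i^2\Big).
\end{equation}
Both can be found in \cite{BLM}.

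Now let $Z$ be a centered, square integrable function on a Gaussian space with Cameron--Martin space $\mathcal H$. Suppose that $|Z(\omega+v)-Z(\omega)|\le\sigma|v|$ for all $v\in\mathcal H$ and all $\omega$ in an $\mathcal H$-invariant set of probability one. Then $Z$ belongs to the Gaussian Sobolev space and its gradient along $\mathcal H$ satisfies $|\nabla Z|\le\sigma$ a.s. (see Chapter 5 in \cite{Bogachev}). If $Z^{[j]}$ is the projection of $Z$ on the $j$-th Wiener chaos, then
\begin{equation}\label{poincare}
\Var(Z)=\sum_{j\ge1}E(Z^{[j]})^2\le\sum_{j\ge1}j\,E(Z^{[j]})^2=E|\nabla Z|^2\le\sigma^2.
\end{equation}
If $\Var(Z)=\sigma^2$, or if $\nabla Z$ is a.s. constant, then $Z=Z^{[1]}$, that is, $Z$ is the Wiener integral of $E\nabla Z$.

\end{document}
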